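\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\GO}{\mathfrak G^{\mathrm O}}
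\newcommand{\GN}{\widetilde{\mathfrak G}^{\mathrm O}}
\newcommand{\bpd}{\mathrm{BPD}^{\mathrm O}}
\newcommand{\hl}{\hat\ell}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\trigrid}{\draw[gray] (.5,3.5)--(.5,-.5)--(4.5,-.5)--cycle;
 \foreach \k in {1,2,3}{\draw[gray] (.5,3.5-\k)--(\k+.5,3.5-\k)--(\k+.5,-.5);}}

\begin{document}

\title{Bumpless pipe dreams for the symmetric subgroups of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker and Weigandt wrote the equivariant $K$-theory classes of symplectic orbit closures in the flag variety as sums over bumpless pipe dreams. We extend their theorem to all three families of symmetric subgroups of $\GL_n$. The main case is the orthogonal group, where a bumpless formula was known only for vexillary involutions. We introduce triangular bumpless pipe dreams with signs on the diagonal, and show that they give a positive formula for the class of the normalization of every $\mathrm O_n$-orbit closure. Counting the same diagrams with explicit integer multiplicities gives the orthogonal Grothendieck polynomial of every involution. An example shows that negative terms cannot be avoided. We also obtain a positive formula for $\GL_p\times\GL_q$.
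\end{abstract}

\maketitle

\section{Introduction}

\emph{Bumpless pipe dreams} (BPDs) were introduced by Lam, Lee and Shimozono \cite{LLS} in a formula for double Schubert polynomials. Building on Lascoux's work on alternating sign matrices, Weigandt \cite{Wei} showed that they also compute the double Grothendieck polynomials, which represent Schubert varieties in equivariant $K$-theory. The symmetric subgroups $\mathrm{Sp}_n$, $\mathrm O_n$ and $\GL_p\times\GL_q$ of $\GL_n$ also have finitely many orbits on the flag variety, and one can ask for similar formulas for their orbit closures. Hamaker and Weigandt \cite{HW} found one for the symplectic group. They single out the orthogonal case as open \cite[Rem.~1.2]{HW}, noting that the transition recurrences on which their proof rests are not available there.

The $\mathrm O_n$-orbit closures are indexed by involutions $z\in S_n$. They are represented by the \emph{orthogonal Grothendieck polynomials} $\GO_z$ of Marberg and Pawlowski \cite{MP}, which are the equivariant $K$-classes of the symmetric matrix Schubert varieties $X_z$. These varieties need not be normal, and the usual divided difference recurrence fails for their classes \cite{WY}. For vexillary $z$ there are formulas in \cite{MP,MW}, and Marberg, Morales and Yu \cite{MMY} recently gave a bumpless one. For arbitrary $z$, the paper \cite{MMY} gives a bumpless formula in cohomology.

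In this paper we treat all involutions in $K$-theory. An \emph{orthogonal bumpless pipe dream} is a tiling of a triangle whose pipes run from the bottom side to the diagonal, where they either reflect or stop at a sign $+$ or $-$. Following the pipes produces a \emph{clan}, that is, an involution with a sign on each fixed point. Let $\bpd_n$ be the set of all these tilings of size $n$. Let $\bpd(z)$ consist of those whose clan is $z$ with all signs $+$, and let $\hl(z)$ be the codimension of $X_z$. Our first result has the same form as the theorem of Hamaker and Weigandt.

\begin{theorem*}[Corollary~\ref{c:positive}]
For every involution $z$, the class $\GN_z$ of the normalization of $X_z$ is
\[
\GN_z=\beta^{-\hl(z)}\sum_{D\in\bpd(z)}\wt(D).
\]
Each term lies in $\mathbb N[\beta][x_1,\dots,x_n]$. In particular, this is a positive formula for $\GO_z$ whenever $X_z$ is normal.
\end{theorem*}

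Our second result removes the normality hypothesis. It uses an integer $\mu_z(D)$, computed by a second local rule at the crossings of $D$.

\begin{theorem*}[Theorem~\ref{t:all}]
For every involution $z\in S_n$,
\[
\GO_z=(-\beta)^{-\hl(z)}\sum_{D\in\bpd_n}\mu_z(D)\,\wt(D).
\]
\end{theorem*}

No positive formula can hold in this generality, because $\GO_{(1,3)(2,5)(4,6)}$ has a negative coefficient (Proposition~\ref{p:negative}).

\begin{example}
Let $z=(1,2)(3,4)$ and $t_i=1+\beta x_i$. The first three diagrams below make up $\bpd(z)$. The fourth has clan $1\m\m1$.
\[
\begin{tikzpicture}[scale=.5]\trigrid
\draw[very thick] (1,-.5)--(1,2)--(2,2)--(2,-.5) (3,-.5)--(3,0)--(4,0)--(4,-.5);
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.5]\trigrid
\draw[very thick] (1,-.5)--(1,1)--(3,1) (2,-.5)--(2,2) (3,-.5)--(3,0)--(4,0)--(4,-.5);
\node at (2.35,2.35) {$+$};\node at (3.35,1.35) {$+$};
\end{tikzpicture}\qquad
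\begin{tikzpicture}[scale=.5]\trigrid
\draw[very thick] (1,-.5)--(1,1)--(3,1) (2,-.5)--(2,2) (3,-.5)--(3,0)--(4,0)--(4,-.5);
\node at (2.35,2.35) {$-$};\node at (3.35,1.35) {$-$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.5]\trigrid
\draw[very thick] (1,-.5)--(1,0)--(4,0)--(4,-.5) (2,-.5)--(2,2) (3,-.5)--(3,1);
\node at (2.35,2.35) {$-$};\node at (3.35,1.35) {$-$};
\end{tikzpicture}
\]
After removing the common factor $t_1^2-1$, their weights are
\[
t_3^2-1,\qquad (t_1t_2-1)t_3^2,\qquad (t_1t_2-1)t_2t_3,\qquad (t_1t_2-1)(t_1t_3-1)t_2t_3 .
\]
All four have $\mu_z=1$, and their weights add up to $(t_1^2-1)(t_1^2t_2^2t_3^2-1)$. This is as expected, since $X_z$ is the complete intersection defined by the leading principal minors of sizes $1$ and $3$. It is not normal, and the fourth diagram accounts for the difference between $\GO_z$ and $\GN_z$.
\end{example}

For $\GL_p\times\GL_q$ we give a positive formula in Theorem~\ref{t:pq}. This case is much easier. Our formula is a $K$-theoretic counterpart of work of Chen, Fan, Xiong and Yao \cite{CFXY}, who used fragments of BPDs to expand the equivariant cohomology classes in the Schubert basis.

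In place of transition we use the Yang--Baxter equation, which was applied to ordinary BPDs by Buciumas and Scrimshaw \cite{BS}. We combine it with a reflection equation on the diagonal, in the manner of Kuperberg \cite{Kup}. The new combinatorial ingredient is a solution of that equation with signed pipes. Geometrically, the signs record equivariant local systems on the orbits, as in the Hecke modules of Lusztig and Vogan \cite{LV}. To pass from normalizations to the varieties $X_z$ we use an interpolation argument, similar in spirit to the characterization of motivic Chern classes in \cite{FRW}. We also need a vanishing theorem and the reducedness of certain determinantal schemes. We prove both by Brion's method of moving a bad locus with minimal parabolic subgroups \cite{Bri}.

\begin{remark}
The tilings with no minus sign are the lower halves of symmetric BPDs. These correspond to symmetric alternating sign matrices, as anticipated in \cite{HW}, and they are the diagrams used in \cite{MMY}. The involution Grothendieck polynomials discussed in those two papers are a different family from $\GO_z$, and we do not consider them.
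\end{remark}

\subsection*{Organization}
Section~\ref{s:clans} contains background on orbits and clans. In Section~\ref{s:bpd} we define orthogonal BPDs and prove an exchange relation for their generating functions. The two orthogonal formulas are proved in Sections~\ref{s:normal} and~\ref{s:all}. Section~\ref{s:pq} treats $\GL_p\times\GL_q$, and Section~\ref{s:final} contains some final remarks.

\section{Clans as signed matchings}\label{s:clans}

\subsection{Orbits and their classes}
Let $\Sym_n$ be the space of complex symmetric $n\times n$ matrices, and let $\Sym_n^\circ$ be the subset of invertible ones. The group $\GL_n$ acts by $g\cdot A=gAg^{\mathsf T}$, and this action is transitive on $\Sym_n^\circ$. Let $B$ be the lower triangular subgroup and $P_i=B\sqcup Bs_iB$, where $s_i=(i,i{+}1)$. Write $A_{[a][b]}$ for the northwest $a\times b$ submatrix of $A$. For an involution $z\in S_n$, put $r_z(a,b)=|\{c\le a:z(c)\le b\}|$ and
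\[
X_z=\{A\in\Sym_n:\operatorname{rank}A_{[a][b]}\le r_z(a,b)\text{ for all }a,b\},
\]
with the reduced structure. We use the following standard facts \cite{RS,MP}.
\begin{itemize}
\item The $B$-orbits in $\Sym_n^\circ$ are the orbits $O_z$ of the symmetric permutation matrices, and $X_z=\overline{O_z}$. We have $O_y\subseteq X_z$ if and only if $r_y\le r_z$, that is, $y\ge z$ in Bruhat order.
\item If $z(i)>z(i+1)$, set $z\circ s_i=z$. Otherwise let $z\circ s_i$ be $zs_i$ if $z$ fixes $i$ and $i+1$, and $s_izs_i$ if it does not. In these last two cases $P_iO_z=O_z\sqcup O_{z\circ s_i}$ and $\hl(z\circ s_i)=\hl(z)+1$.
\item The operators $\circ\,s_i$ satisfy the $0$-Hecke relations: they are idempotent and obey the braid and commutation relations of $S_n$.
\end{itemize}

Give the matrix entry $A_{ab}$ the multidegree $t_at_b$. The \newword{$K$-polynomial} $\cK(M)$ of a finitely generated graded $\C[\Sym_n]$-module $M$ is its Hilbert series times $\prod_{a\ge b}(1-t_at_b)$. We set $t_i=1+\beta x_i$, so that $t_it_j-1=\beta(x_i\oplus x_j)$, where $x\oplus x'=x+x'+\beta xx'$. With $\widetilde X_z$ the normalization of $X_z$, define
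\[
\GO_z=(-\beta)^{-\hl(z)}\cK(\C[X_z]),\qquad \GN_z=(-\beta)^{-\hl(z)}\cK(\C[\widetilde X_z]).
\]

We will evaluate $K$-polynomials locally. Suppose that the diagonal matrix $t$ fixes $A\in\Sym_n$. Restricting a graded free resolution to $A$ shows that the value of $\cK(M)$ at $t$ is the alternating trace of $t$ on $\mathrm{Tor}_*(M,\C_A)$. This value therefore depends only on the restriction of $M$ to a torus-stable neighborhood of $A$. The neighborhoods we use are
\begin{equation}\label{e:schur}
\{\det A_{[k][k]}\ne0\}\;\cong\;\Sym_k^\circ\times\mathrm{Mat}_{k\times(n-k)}\times\Sym_{n-k},
\end{equation}
where the last coordinate is the Schur complement of $A_{[k][k]}$. This set contains a fixed point of $t$ if $k=1$ and $t_1^2=1$, or if $k=2$ and $t_1t_2=1$.

Let $s_i$ interchange $t_i$ and $t_{i+1}$, and put $\tau_i=t_{i+1}/t_i$. The Demazure operator $\pi_i$ is the idempotent operator on polynomials determined by
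\begin{equation}\label{e:pi}
s_if=\pi_if+\tau_i(1-\pi_i)f,\qquad\text{that is,}\qquad \pi_if=\frac{t_i\,s_if-t_{i+1}f}{t_i-t_{i+1}}.
\end{equation}

\subsection{Two operations on clans}
A \newword{clan} of size $n$ is an involution $z\in S_n$ with a sign on each fixed point. We write it as a word in which the two ends of each $2$-cycle, or \newword{arc}, carry the same digit. Thus $[1\p1\m]$ is $(1,3)$ with signs $+$ at $2$ and $-$ at $4$. We identify an involution with the clan in which all of its signs are $+$, and we put $\hl(\gamma)=\hl(z)$ for any clan $\gamma$ with involution $z$. Concatenation of clans is denoted by $\otimes$.

Fix $i$. Let $s_i\gamma$ be obtained by interchanging the letters of $\gamma$ in positions $i$ and $i+1$. If $z$ preserves $\{i,i+1\}$, let $\gamma^{\p\p}$, $\gamma^{11}$, and so on be obtained by replacing these two letters as indicated. Define a clan $\gamma\circ s_i$ and a formal combination of clans $\gamma\star s_i$ by the table
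\[
\begin{array}{l|c|c}
\text{letters in positions }i,\ i+1&\gamma\circ s_i&\gamma\star s_i\\\hline
\p\p,\ \m\m\ \text{or }11&\gamma^{11}&\gamma^{\p\p}+\gamma^{\m\m}-\gamma^{11}\\
\p\m\ \text{or }\m\p&\gamma&\gamma\\
\text{any others, with }z(i)<z(i+1)&s_i\gamma&\gamma-s_i\gamma\\
\text{any others, with }z(i)>z(i+1)&\gamma&0
\end{array}
\]
Both operations are extended linearly. For a word $\ba=(a_1,\dots,a_k)$ we write $\gamma\circ\ba=\gamma\circ s_{a_1}\circ\dots\circ s_{a_k}$, and similarly for $\star$. Let $e_i$ be the operator $\circ\,s_i$, acting on the right.

\begin{lemma}\label{l:braid}
The operators $e_i$ satisfy the $0$-Hecke relations.
\end{lemma}

\begin{proof}
Except on a pair of opposite signs, $e_i$ is the operator on involutions, with the signs carried along. Whether positions $i,i+1$ hold such a pair is unaffected by $e_j$ for $|i-j|>1$. So we need only check the braid relation on three consecutive letters that include two opposite signs $\epsilon,\bar\epsilon$. Both sides send $\epsilon\epsilon\bar\epsilon$ and $\bar\epsilon\epsilon\epsilon$ to $1\bar\epsilon1$, and both fix $\epsilon\bar\epsilon\epsilon$. If the third letter is the end of an arc, both sides move it to the position farthest from its partner and keep the order of the two signs.
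\end{proof}

\section{Orthogonal bumpless pipe dreams}\label{s:bpd}

\subsection{Orthogonal BPDs}
The triangle of size $n$ has square cells $(i,j)$ for $n\ge i>j\ge1$, in matrix coordinates. It also has half-cells $(i,i)$, each with a left edge and a bottom edge. A square cell receives one of the six usual tiles: blank, horizontal, vertical, cross, the elbow joining the bottom and right edges, or the elbow joining the left and top edges. With $T=t_it_j$, the blank tile has weight $T-1$, the left--top elbow has weight $T$, and the other four have weight $1$. The half-cell $(i,i)$ receives one of seven tiles:
\[
\begin{array}{r|ccccccc}
\text{left edge}&\cdot&\cdot&\cdot&+&-&1&+\\
\text{bottom edge}&\cdot&+&-&\cdot&\cdot&1&-\\\hline
\text{weight}&t_i^2-1&1&t_i&t_i^2&t_i&1&t_i
\end{array}
\]
A dot means that no pipe meets the edge. A sign means that a pipe enters through the edge and stops at that sign. The first tile is called blank. In the sixth, the \newword{reflect} tile, the two pipes are joined. An \newword{orthogonal bumpless pipe dream} is a tiling in which adjacent tiles match, every edge on the bottom side meets a pipe, and no edge on the left side does. Its weight $\wt(D)$ is the product of the weights of its tiles.

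A \newword{cut} is a lattice path with $2n$ edges from the northwest corner of the triangle to the southeast corner. Begin with the cut formed by the left and bottom edges of the half-cells. Move it past the square cells one at a time, taking the rows from top to bottom and each row from right to left. The number of pipes that meet the cut never changes, so it is always $n$. We number these pipes in their order along the cut.

Let $\epsilon_D$ be the word of signs on the first cut, where a reflect tile is read as $\p\p$. Form a word $\ba_D$ by listing first the reflect tiles and then the crosses, in order, and recording $a$ for a tile that involves pipes $a$ and $a+1$. The clan of $D$ is $\gamma(D)=\epsilon_D\circ\ba_D$. Let $\bpd(\gamma)$ be the set of tilings with clan $\gamma$, and define
\[
F_\gamma=\sum_{D\in\bpd(\gamma)}\wt(D),\qquad \Psi_n(t_1,\dots,t_n)=\sum_{\gamma\text{ of size }n}F_\gamma\cdot\gamma .
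\]
For example,
\begin{equation}\label{e:psi2}
\Psi_1=[\p]+t_1[\m],\qquad \Psi_2=[\p\p]+t_1^2t_2[\p\m]+t_1[\m\p]+t_1t_2[\m\m]+(t_1^2-1)[11].
\end{equation}

\begin{lemma}\label{l:blanks}
Every $D\in\bpd(\gamma)$ has at least $\hl(\gamma)$ blank tiles.
\end{lemma}

\begin{proof}
Label each lattice point by the number of pipes that precede it on a cut through it. From the northwest to the southeast corner of a cell, the label grows by $0$, $1$ or $2$. It grows by $0$ exactly for blank tiles, and by $2$ for crosses and reflect tiles. Along a diagonal with $k$ cells it grows from $0$ to $k$. So there are at least as many blanks as letters of $\ba_D$, and each letter raises $\hl$ by at most one.
\end{proof}

\subsection{The exchange relation}
We record the state of a sequence of edges as $\gamma\ket u$. Here the $0/1$ word $u$ marks the edges that carry pipes, and $\gamma$ is a clan on those pipes. A half-cell with parameter $t$ creates the state
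\[
\kappa(t)=(t^2-1)\ket{00}+(t^2[\p]+t[\m])\ket{10}+([\p]+t[\m])\ket{01}+([11]+t[\p\m])\ket{11}.
\]
Moving the cut past a square cell applies the matrix $L(T)$ below to two adjacent edges. Matrices act on row vectors in the basis $\ket{00},\ket{10},\ket{01},\ket{11}$, and $e$ is the operator $e_k$ for the two pipes on these edges:
\[
L(T)=\begin{pmatrix}T-1&&&\\&T&1&\\&1&1&\\&&&e\end{pmatrix},\qquad
R=\begin{pmatrix}a&&&\\&a&b-a&\\&0&b&\\&&&\rho\end{pmatrix},\qquad \rho=a+(b-a)e .
\]
A subscript $k$ on $L$, $R$ or the transpose $R^{\mathsf T}$ indicates that it acts on edges $k$ and $k+1$. The next lemma is the Yang--Baxter equation for BPDs (compare \cite{BS}). Its proof uses only the $0$-Hecke relations.

\begin{lemma}\label{l:ybe}
For any parameter $c$,
\[
L_2(bc)L_1(ac)R_2=R_1L_2(ac)L_1(bc)\quad\text{and}\quad R_2^{\mathsf T}L_1(ac)L_2(bc)=L_1(bc)L_2(ac)R_1^{\mathsf T}.
\]
\end{lemma}

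\begin{proof}
Since $R$ is homogeneous in $a,b$, we may take $c=1$. With no pipes, both sides of the first identity are $a(a-1)(b-1)$. In the bases $\ket{100},\ket{010},\ket{001}$ and $\ket{110},\ket{101},\ket{011}$, both sides are
\[
\begin{pmatrix}a^2(b-1)&a(b-1)&(b-a)(b-1)\\ab&ab&b(b-1)\\a&a&a(b-1)\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}abe&b\rho&\rho\\ae&ab+(b-a)e&\rho\\0&be&be\end{pmatrix},
\]
respectively. With three pipes the identity is the braid relation. The second identity is the transpose of the first, because $L$ is symmetric and the $0$-Hecke relations are invariant under reversal.
\end{proof}

\begin{lemma}[Reflection equation]\label{l:reflection}
Let $W=(\kappa(a)\otimes\kappa(b))L_2(ab)$, and let $W'$ be obtained from $W$ by interchanging $a$ and $b$. Then $WR_3=W'R_1^{\mathsf T}$.
\end{lemma}

\begin{proof}
Write $W=\sum_uW_u\ket u$ and $d=ab-1$. We use the ordered basis $[\p],[\m]$ for one pipe, and $[\p\p],[\p\m],[\m\p],[\m\m],[11]$ for two. Expanding gives $W_{0000}=d(a^2-1)(b^2-1)$ and
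\begin{align*}
W_{1000}&=d(b^2-1)\,(a^2,\,a),& W_{0100}&=bd\,(a+b,\,ab+1),\\
W_{0010}&=d\,(ab+1,\,a+b),& W_{0001}&=d(a^2-1)\,(1,\,b),\\
W_{1100}&=ab\,(ab,\,ab^2,\,b,\,1,\,b^2-1),& W_{1010}&=(a^2b^2,\,a^2b+ab^2-a,\,ab^2,\,ab,\,b^2-1),\\
W_{1001}&=ad\,(a,\,ab,\,1,\,b,\,0),& W_{0110}&=b\,(0,\,1,\,ab,\,0,\,a+b),\\
W_{0011}&=(1,\,a^2b,\,a,\,ab,\,a^2-1),& W_{0101}&=(ab,\,a^2b+ab^2-b,\,a^2b,\,a^2b^2,\,a^2-1).
\end{align*}
With three or four pipes we have $W_{1011}=G+H$, $W_{1101}=abG+H$ and
\begin{align*}
G&=[11\p]+b[11\m]+a[\p\m\p]+ab[\p\m\m],\\
H&=a^2[\p11]+a[\m11]+a^2b[\p\p\m]+ab[\m\p\m],\\
W_{1110}&=b^2[1\p1]+b[1\m1]+ab^2[\p\m\p]+ab[\p11],\\
W_{0111}&=[1\p1]+a[1\m1]+b[11\m]+ab[\m\p\m],\\
W_{1111}&=[1212]+b[1\p1\m]+a[\p1\m1]+ab[\p\m\p\m].
\end{align*}
Let $u$ and $v$ have length two. For $v=00,10,01,11$, the $\ket{uv}$-component of $WR_3$ is
\[
aW_{u00},\qquad aW_{u10},\qquad bW_{u01}+(b-a)W_{u10},\qquad W_{u11}\rho,
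\]
with $\rho$ acting on the last two pipes. For $u=00,01,10,11$, that of $W'R_1^{\mathsf T}$ is
\[
aW'_{00v},\qquad bW'_{01v},\qquad aW'_{10v}+(b-a)W'_{01v},\qquad W'_{11v}\rho,
\]
with $\rho$ acting on the first two pipes. In twelve of the sixteen cases one side is a scalar multiple of a single component. These equalities can be read off from the list, using $b(a^2-1)+(b-a)(ab+1)=a(b^2-1)$. After division by $b-a$, the other four are
\begin{align*}
\frac{bW_{1001}-aW'_{1001}}{b-a}&=abd\,([\m\m]-[\p\p])=W'_{0101}-W_{1010},\\
\frac{aW'_{1011}-aW_{1011}}{b-a}&=a\bigl([\p\m\p]-[11\m]+(a+b)[\p11]+[\m11]+ab[\p\p\m]\bigr)\\
&=W_{1011}e_2-W'_{0111},\\
\frac{bW_{1101}-aW'_{1101}}{b-a}&=ab\bigl([11\p]+(a+b)[11\m]+ab[\p\m\m]-[\p11]+[\m\p\m]\bigr)\\
&=W'_{1101}e_1-W_{1110},\\
\frac{aW'_{1111}-aW_{1111}}{b-a}&=a([\p1\m1]-[1\p1\m])=W_{1111}e_3-W'_{1111}e_1.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:exchange}
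For $1\le i<n$,
\begin{equation}\label{e:exchange}
s_i\Psi_n=\Psi_n\bigl(1+(\tau_i-1)e_i\bigr),\qquad\text{or equivalently}\qquad(1-\pi_i)\Psi_n=\Psi_ne_i .
\end{equation}
Here $s_i$ and $\pi_i$ act on the coefficients.
\end{proposition}

\begin{proof}
Apply the operators $L$ of all square cells to $\kappa(t_1)\otimes\dots\otimes\kappa(t_n)$. The $\ket{0^n1^n}$-component of the result is $\Psi_n$. Now also apply $R$, with $(a,b)=(t_i,t_{i+1})$, at the bottom of columns $i$ and $i+1$. The component becomes $\Psi_n(t_i+(t_{i+1}-t_i)e_i)$.

Operators on disjoint edges commute. The first identity of Lemma~\ref{l:ybe} moves $R$ up through rows $n,\dots,i+2$. Lemma~\ref{l:reflection} moves it past the cells $(i,i)$, $(i+1,i)$ and $(i+1,i+1)$, turning it into $R^{\mathsf T}$ on rows $i$ and $i+1$. The second identity of Lemma~\ref{l:ybe} then moves it left through columns $i-1,\dots,1$. Each step interchanges $t_i$ and $t_{i+1}$ in the cells that are passed. On the left side, where there are no pipes, $R^{\mathsf T}$ acts by $t_i$. So the component also equals $t_i\,s_i\Psi_n$.
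\end{proof}

\begin{lemma}\label{l:special}
Let $\gamma$ be a clan of size $n$.
\begin{enumerate}
\item $F_{\gamma\otimes[\p]}=F_\gamma$, and $F_\gamma$ has degree at most $n$ in $t_1$.
\item If $t_1^2=1$, then $\Psi_n=\Psi_1(t_1)\otimes\Psi_{n-1}(t_2,\dots,t_n)$.
\item If $t_1t_2=1$, then $\Psi_n=\Psi_2(t_1,t_2)\otimes\Psi_{n-2}(t_3,\dots,t_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pipe through the bottom of the last half-cell meets no cross. If the clan ends in $+$, this half-cell must therefore hold the second tile in our table, and the rest of the last row is vertical. In the first column of any tiling, either the half-cell holds a sign and all tiles below it are vertical, or the only weighted tiles are blanks in rows $1,\dots,k-1$ for some $k\le n$. This proves (1).

If $t_1^2=1$, a blank in $(1,1)$ has weight zero. So the first column is a vertical pipe that meets no cross, which gives (2). The first two rows contribute a component $W_{00v}$ from Lemma~\ref{l:reflection}, and this vanishes at $t_1t_2=1$ unless $v=11$. When $v=11$, the first two columns continue vertically to the bottom, which gives (3).
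\end{proof}

\section{Normalizations of orbit closures}\label{s:normal}

In this section we show that every $F_\gamma$ is a $K$-polynomial, up to sign.

Let $Q$ be $B$ or $P=P_i$, let $Q_z$ be the stabilizer of the permutation matrix $z$, and let $\Gamma^Q_z=Q_z/Q_z^\circ$ be its component group. Let $\widehat X^Q_z$ be the normalization of $\overline{Q\cdot z}$ in the function field of $Q/Q_z^\circ$. It is finite over $\Sym_n$ and has commuting actions of $Q$ and $\Gamma^Q_z$. We omit the superscript when $Q=B$.

The group $Q_z$ consists of the fixed points of $\theta(g)=z(g^{\mathsf T})^{-1}z$ on $Q\cap\theta(Q)$. This intersection is the semidirect product of a unipotent group with $\prod_{I,J}\GL(\C^{I\cap z(J)})$, where $I$ and $J$ run over the diagonal blocks of $Q$. The map $\theta$ interchanges the factors $(I,J)$ and $(J,I)$. Hence $Q_z$ has one orthogonal factor for each block $I$ with $I\cap z(I)\ne\varnothing$, and the determinants of these factors identify $\Gamma^Q_z$ with a power of $\{\pm1\}$.

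In particular, the characters of $\Gamma_z$ correspond to the clans $\gamma$ with involution $z$. The character of $\gamma$ is the product of the diagonal entries at its minus signs. Let $M_\gamma\subseteq\C[\widehat X_z]$ be the corresponding eigenspace. When all signs are $+$, this is $M_z=\C[\widetilde X_z]$.

Consider the proper map $f:Y_z=P\times^B\widehat X_z\to\Sym_n$. The variety $Y_z$ is normal and contains $P/B_z^\circ$ as a dense open subset. The fibers of $P/B_z^\circ\to P/P_z^\circ$ are points or irreducible rational curves. So the Stein factorization of $f$ passes through $\widehat X^P_z$. If $O_y$ is the open $B$-orbit in $P\cdot z$, then $\widehat X_z^P$ is the quotient of $\widehat X_y$ by the kernel of the surjection $\Gamma_y\to\Gamma^P_y$.

\begin{lemma}\label{l:vanishing}
The sheaf $R^1f_*\cO_{Y_z}$ vanishes on $\Sym_n^\circ$.
\end{lemma}

\begin{proof}
We use Koll\'ar's theorem \cite[Thm.~7.1]{Kol}: if $g:Z\to Y$ is a projective surjection, $Z$ is smooth, $Y$ has rational singularities, and the general fiber is connected with $H^{>0}(\cO)=0$, then $R^kg_*\cO_Z=0$ for $k>0$. It is stated there for projective varieties. The quasi-projective case follows by compactifying a resolution of $Y$.

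For each involution $z$, choose a projective $B$-equivariant resolution $\sigma_z:Z_z\to\widehat X_z$. Let $U\subseteq\Sym_n^\circ$ be the largest open set over which $R^k\sigma_{z*}\cO=0$ for all $z$ and all $k>0$. It is $B$-stable and contains the open orbit.

Over $U$, the finite quotient $\widehat X^P_z$ of $\widehat X_y$ has rational singularities. By Koll\'ar's theorem, the structure sheaf of $P\times^BZ_z$ has no higher direct images on $U$. Let $\mathcal G^k$ be the sheaf on $Y_z$ induced by $R^k\sigma_{z*}\cO$, so that $\mathcal G^0=\cO_{Y_z}$. The fibers of $f$ have dimension at most one, so the Leray spectral sequence degenerates. Thus $R^1f_*\cO_{Y_z}=0$ on $U$, and $f_*\mathcal G^k=0$ on $U$ for $k>0$.

The map $Y_z\to P/B\times\Sym_n$ is finite. For $k>0$, the image of the support of $\mathcal G^k$ misses $\{B\}\times U$. Since $P/B\cong\mathbb P^1$, this support is finite over $U$. Hence $f_*\mathcal G^k=0$ forces $\mathcal G^k=0$ over $U$, which says that $R^k\sigma_{z*}\cO$ vanishes over $P\cdot U$. So $U$ is stable under every $P_i$, and $U=\Sym_n^\circ$.
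\end{proof}

Put $\Phi_n=\sum_\gamma(-1)^{\hl(\gamma)}\cK(M_\gamma)\cdot\gamma$, where the sum is over clans of size $n$.

\begin{lemma}\label{l:geometric}
The vector $\Phi_n$ satisfies \eqref{e:exchange} at every diagonal matrix $t$ that fixes an element of $\Sym_n^\circ$. Moreover, $\Phi_2=\Psi_2$, and $\Phi_n=\Phi_2\otimes\Phi_{n-2}$ when $t_1t_2=1$.
\end{lemma}

\begin{proof}
By localization on $P/B$, the polynomial $\pi_i\cK(M_\gamma)$ is the $K$-polynomial of the $\gamma$-eigenspace of $H^0(Y_z,\cO)$ minus that of $H^1(Y_z,\cO)$. By Lemma~\ref{l:vanishing}, the second term vanishes at $t$. The first eigenspace is the sum of the eigenspaces of $\C[\widehat X^P_z]$ for the characters $\xi$ of $\Gamma_z^P$ that restrict to $\gamma$. The $\xi$-eigenspace is $M_\delta$, where $\delta$ is the clan that $\xi$ induces on the open $B$-orbit.

A character $\xi$ consists of a sign for each fixed point outside $I=\{i,i+1\}$, together with one more sign if $I\cap z(I)\ne\varnothing$. On a $B$-orbit, it induces the clan that gives this extra sign to every fixed point in $I$. So the $\gamma$-eigenspace of $H^0$ is
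\begin{itemize}
\item $M_\gamma$ if $\gamma\circ s_i\ne\gamma$;
\item $0$ if positions $i$ and $i+1$ hold opposite signs;
\item $M_{\gamma^{\p\p}}\oplus M_{\gamma^{\m\m}}$ if these positions form an arc;
\item $M_{s_i\gamma}$ in the remaining case.
\end{itemize}
In the last three cases this is the sum of $M_\delta$ over all $\delta\ne\gamma$ with $\delta\circ s_i=\gamma$, and each such $\delta$ has $\hl(\delta)=\hl(\gamma)-1$. Hence $(1-\pi_i)\Phi_n=\Phi_ne_i$ at $t$.

For $n=2$, the modules $M_{\p\p},M_{\p\m},M_{\m\p},M_{\m\m}$ are free on the generators
\[
1,\qquad\sqrt{A_{11}\det A},\qquad\sqrt{A_{11}},\qquad\sqrt{\det A},
\]
and $M_{11}=\C[\Sym_2]/(A_{11})$. This agrees with \eqref{e:psi2}.

Finally, restrict to the open set \eqref{e:schur} with $k=2$. There $M_\gamma$ vanishes unless $\gamma=\gamma'\otimes\gamma''$ with $\gamma'$ of size two. In that case the orbit and its cover are products, so $M_\gamma$ restricts to $M_{\gamma'}\boxtimes\cO\boxtimes M_{\gamma''}$.
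\end{proof}

\begin{theorem}\label{t:clan}
For every clan $\gamma$, we have $\cK(M_\gamma)=(-1)^{\hl(\gamma)}F_\gamma$.
\end{theorem}

\begin{proof}
Let $\gamma$ have size $n$. By Lemmas~\ref{l:special} and~\ref{l:geometric}, the difference $\Phi_{2n}-\Psi_{2n}$ vanishes where $t_1t_2=t_3t_4=\dots=t_{2n-1}t_{2n}=1$. Every permutation of such a point fixes a symmetric permutation matrix. By \eqref{e:exchange}, the difference therefore vanishes at all of these permutations. In particular, it vanishes at $(t_1,\dots,t_n,t_1^{-1},\dots,t_n^{-1})$ for all nonzero $t_1,\dots,t_n$.

Let $\gamma'$ be $\gamma$ followed by $n$ plus signs. Then $F_{\gamma'}=F_\gamma$. The orbit closure of $\gamma'$ is the preimage of $X_z$ under the linear projection $\Sym_{2n}\to\Sym_n$, and its character is pulled back from that of $\gamma$. So $M_{\gamma'}$ is the pullback of $M_\gamma$ and has the same $K$-polynomial. Taking the coefficient of $\gamma'$ finishes the proof.
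\end{proof}

Taking all signs to be $+$ and using Lemma~\ref{l:blanks}, we obtain our first main result.

\begin{corollary}\label{c:positive}
For every involution $z$,
\[
\GN_z=\sum_{D\in\bpd(z)}\beta^{-\hl(z)}\wt(D),
\]
and each summand lies in $\mathbb N[\beta][x_1,\dots,x_n]$. If $X_z$ is normal, the sum equals $\GO_z$.
\end{corollary}

\section{Orthogonal Grothendieck polynomials}\label{s:all}

Let $\cV_n$ be the $\Z$-span of the $F_\gamma$ with $\gamma$ of size $n$, so that $\cV_0=\Z$. We first characterize $\cV_n$ and show how to expand its elements over orthogonal BPDs. We then prove that it contains $\cK(\C[X_z])$.

\subsection{Interpolation}
For $f\in\Z[t_1,\dots,t_n]$ and $2\le j\le n$, put
\[
f^{[j]}=f(\lambda,v_1,\dots,v_{j-2},\lambda^{-1},v_{j-1},\dots,v_{n-2}),
\]
and let $E_jf$ be the coefficient of $\lambda^0$ in $f^{[j]}$. Define polynomials $E_\pm f$ in $t_2,\dots,t_n$ by $f\equiv E_+f+t_1E_-f$ modulo $t_1^2-1$. After applying any of these maps, we rename the remaining variables $t_1,t_2,\dots$ in order. For $i\ge2$ we have
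\begin{equation}\label{e:shift}
f^{[i+1]}=(s_if)^{[i]}\qquad\text{and}\qquad\tau_i^{[i]}=\lambda v_{i-1}.
\end{equation}
Lemma~\ref{l:special} and Proposition~\ref{p:exchange} now give
\begin{equation}\label{e:psij}
\Psi_n^{[j]}=\Bigl(\bigl([\p\p]+[\m\m]+\lambda[\p\m]+\lambda[\m\p]+(\lambda^2-1)[11]\bigr)\otimes\Psi_{n-2}(v)\Bigr)\prod_{i=2}^{j-1}\bigl(1+(\lambda v_{i-1}-1)e_i\bigr),
\end{equation}
where the factors are applied in increasing order of $i$.

\begin{lemma}\label{l:interpolation}
Let $n\ge1$. A polynomial $f\in\Z[t_1,\dots,t_n]$ lies in $\cV_n$ if and only if
\begin{enumerate}
\item $f$ has degree at most $n$ in $t_1$, and $E_\pm f\in\cV_{n-1}$; and
\item for $2\le j\le n$, $f^{[j]}$ is a polynomial in $\lambda$ of degree at most $j$, and $E_jf\in\cV_{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $F_\gamma$ has these properties, by Lemma~\ref{l:special} and \eqref{e:psij}. Suppose that $\gamma$ contains the arc $(1,j)$, and let $\bar\gamma$ be the result of deleting it. Then $F_\gamma$ vanishes at $t_1=\pm1$. For $i\ge2$, the operator $e_i$ moves the partner of $1$ only if that partner is $i$, and it then interchanges letters $i$ and $i+1$. So \eqref{e:psij} shows that $F_\gamma^{[k]}=0$ for $k<j$, and that $E_jF_\gamma=(-1)^{j-1}F_{\bar\gamma}$.

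Now let $f$ satisfy (1) and (2). By Lemma~\ref{l:special}(2), we can subtract an element of $\cV_n$ to make $f$ vanish at $t_1=\pm1$. Suppose we have also arranged that $f^{[k]}=0$ for $2\le k<j$. By subtracting multiples of those $F_\gamma$ that contain the arc $(1,j)$, we can make $E_jf=0$ as well. Then $f^{[j]}$ has the $j+1$ roots $0,1,-1,v_1^{-1},\dots,v_{j-2}^{-1}$, so it is zero. At the end of this process, $f$ has the $n+1$ roots $t_1=1,-1,t_2^{-1},\dots,t_n^{-1}$. Thus $f=0$.
\end{proof}

Let $\delta$ be a clan with involution $y$. The quotient of the Laurent polynomial ring by the relations $t_ct_{y(c)}=1$, for $1\le c\le n$, is a group ring. Let $\ev_\delta(f)$ be the coefficient, in the image of $f$, of the product of the $t_c$ over the minus signs of $\delta$. We extend $\ev_\delta$ linearly in $\delta$. If $\bar\delta$ is obtained by deleting the sign or arc in position $1$, then $\ev_\delta$ equals $\ev_{\bar\delta}E_\pm$ or $\ev_{\bar\delta}E_{y(1)}$, respectively.

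\begin{lemma}\label{l:star}
For $f\in\cV_n$, we have $\ev_\delta((1-\pi_i)f)=\ev_{\delta\star s_i}(f)$.
\end{lemma}

\begin{proof}
By \eqref{e:exchange}, $\cV_n$ is stable under $\pi_i$. Let $j=y(1)$. If $\{i,i+1\}$ is disjoint from $\{1,j\}$, then $\pi_i$ commutes with the first map $E$, up to renumbering, and we use induction on $n$.

Next suppose that $i=1$ and that $y$ preserves $\{1,2\}$. Write $\delta=\delta'\otimes\delta''$ with $\delta'$ of size two. By Lemma~\ref{l:special}, $\ev_\delta\Psi_n=\langle\delta'\rangle\otimes\ev_{\delta''}\Psi_{n-2}$. Here $\langle\delta'\rangle=\delta'$ for a pair of signs, and $\langle11\rangle=[\p\p]+[\m\m]-[11]$. The operator $e_1$ fixes $\langle\p\m\rangle$ and $\langle\m\p\rangle$. It sends each of the other three to $[11]=\langle\p\p\rangle+\langle\m\m\rangle-\langle11\rangle$. The claim follows from \eqref{e:exchange}.

In the remaining cases $y$ does not preserve $\{i,i+1\}$. It suffices to prove that $\ev_\delta\pi_i=\ev_{s_i\delta}$ when $y(i)<y(i+1)$, since the claim for $s_i\delta$ then follows from $\pi_i^2=\pi_i$. By \eqref{e:pi},
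\[
\ev_{s_i\delta}(f)=\ev_\delta(s_if)=\ev_\delta(\pi_if)+\ev_\delta(\tau_ig),\qquad g=(1-\pi_i)f\in\cV_n .
\]
We must show that the last term vanishes. If $i=j\ge2$, then $(\tau_ig)^{[j]}=\lambda v_{j-1}g^{[j]}$ has no constant term.

Otherwise $i=1$, and $k=y(2)$ exceeds both $j$ and $2$. Impose the relation $t_1t_j=1$. By Lemma~\ref{l:special}(2) or \eqref{e:psij}, $g$ becomes a combination of polynomials $F_\gamma$ in the remaining variables, with coefficients that are polynomials in $t_1,\dots,t_j$. After we set $t_k=t_2^{-1}$, it is still a polynomial in $t_2$, by Lemma~\ref{l:interpolation}. So $\tau_1g=t_2t_1^{-1}g$ has no constant term in $t_2$.
\end{proof}

\begin{corollary}\label{c:expand}
Every $f\in\cV_n$ satisfies $f=\sum_{D\in\bpd_n}\ev_{\epsilon_D\star\ba_D}(f)\,\wt(D)$. The coefficient of $\wt(D)$ depends only on $f$ and $\gamma(D)$.
\end{corollary}

\begin{proof}
Write $f=\sum c_\gamma F_\gamma$. By \eqref{e:exchange}, $(1-\pi_i)f=\sum c_{\gamma\circ s_i}F_\gamma$. For a word of signs $\epsilon$, Lemma~\ref{l:special}(2) shows that $\ev_\epsilon(F_\gamma)$ is $1$ if $\gamma=\epsilon$ and $0$ otherwise. Hence
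\[
c_{\epsilon\circ\ba}=\ev_\epsilon\bigl((1-\pi_{a_1})\cdots(1-\pi_{a_k})f\bigr)=\ev_{\epsilon\star\ba}(f)
\]
for every word $\ba=(a_1,\dots,a_k)$, by Lemma~\ref{l:star}.
\end{proof}

\subsection{Rank functions}
To check the degree bounds for $X_z$ we need a larger family of varieties. Let $\cR_n$ be the set of symmetric functions $r:\{0,\dots,n\}^2\to\Z$ with $r(0,b)=0$, $r(n,b)=b$ and $r(a,b)-r(a-1,b)\in\{0,1\}$, such that
\begin{equation}\label{e:four}
r(a,b)+r(c,d)\ge r(a,c)+r(b,d)\qquad\text{whenever }a\le b\le c\le d .
\end{equation}
This inequality says that the mixed second differences of $r$ have a nonnegative sum over $(a,d]\times(b,c]$. In particular $r_z\in\cR_n$. Let $I_r\subseteq S=\C[\Sym_n]$ be generated by the minors of size $r(a,b)+1$ of $A_{[a][b]}$, for all $a,b$. Let $X_r$ be its zero set, and put $K_r=\cK(S/I_r)$.

Fix $1\le i<n$. Let $r'$ agree with $r$ except that
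\[
r'(i,i)=\min\{r(i-1,i)+1,\ r(i+1,i)\}.
\]
Let $r''$ be the symmetric function that agrees with $r$ outside row and column $i$ and satisfies
\[
r''(i,b)=\min\{r''(i-1,b)+1,\ r''(i+1,b)\}\qquad\text{for all }b .
\]
Then $r\le r'\le r''$. By Laplace expansion, $I_{r'}$ is generated by the minors that $r$ prescribes at the positions $(a,b)\ne(i,i)$. Likewise $I_{r''}$ is generated by those with $a,b\ne i$, so it is $P_i$-stable. We have $r'\ne r$ exactly when
\begin{equation}\label{e:essential}
r(i-1,i)=r(i,i)=r(i+1,i)-1 .
\end{equation}

\begin{lemma}\label{l:closed}
If $r\in\cR_n$, then $r',r''\in\cR_n$.
\end{lemma}

\begin{proof}
The conditions other than \eqref{e:four} are immediate, and \eqref{e:four} is trivial when $b=c$. Let $b<c$. The right side of \eqref{e:four} then involves no diagonal value, so the inequality holds for $r'$.

Each value of $r''$ is a minimum of values of $r$, in which every argument equal to $i$ is replaced by $i+1$, or by $i-1$ at a cost of $1$. Choose replacements $\tilde a,\tilde b,\tilde c,\tilde d$ that attain the two minima on the left side. By symmetry we may assume $\tilde a\le\tilde b$ and $\tilde c\le\tilde d$, and $b<c$ gives $\tilde b\le\tilde c$. Now apply \eqref{e:four} for $r$, and use the same replacements to bound the right side.
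\end{proof}

\begin{lemma}\label{l:sets}
Let $r\in\cR_n$ and let $y\in S_n$ be an involution.
\begin{enumerate}
\item If $y(i)>y(i+1)$, then $r_y\le r''$ if and only if $r_y\le r$.
\item If $r_y\le r'$ and $r_y\not\le r$, then some involution $y_0$ fixing $i$ and $i+1$ satisfies $r_y\le r_{y_0}\le r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $r_y(i,b)=\max\{r_y(i-1,b),\,r_y(i+1,b)-1\}$, while $r(i,b)$ is at least the corresponding maximum for $r$. Apply this first for $b\ne i$ and then for $b=i$.

In (2), condition \eqref{e:essential} holds and $r_y(i,i)=r(i,i)+1$. Comparing with the bounds at $(i\pm1,i)$ gives $y(i)\le i<y(i+1)$. Let $\Lambda$ be the set of $(c,d)$ with $c,d>i$ such that the matrix of $y$ vanishes on $(i,c]\times(i,d]$. Let $\Lambda'$ be the set of $(c,d)$ with $c,d<i$ such that it vanishes on $(c,i]\times(d,i]$. For $(c,d)\in\Lambda\cup\Lambda'$, inequality \eqref{e:four} gives
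\[
r_y(c,d)=r_y(i,c)+r_y(i,d)-r_y(i,i)\le r(i,c)+r(i,d)-r(i,i)-1\le r(c,d)-1 .
\]
So $r_y+1_\Lambda+1_{\Lambda'}\le r'$. We claim that the left side is the required $r_{y_0}$.

If $y(i+1)=i+1$, then $\Lambda$ is empty. Otherwise $\Lambda$ is a symmetric Young diagram that avoids row and column $n$. The mixed second difference of $1_\Lambda$ is $1$ at $(i+1,i+1)$. Its only negative values are $-1$'s at the minimal cells of $(i,n]^2\setminus\Lambda$, and the matrix of $y$ has a $1$ in each of these cells. The same statements hold for $\Lambda'$ after a half-turn. Thus the mixed second differences of $r_y+1_\Lambda+1_{\Lambda'}$ form a symmetric nonnegative integer matrix with row sums $1$, and with $1$'s at $(i,i)$ and $(i+1,i+1)$.
\end{proof}

The next proof filters by leading coefficients, as in geometric vertex decomposition \cite{KMY}.

\begin{proposition}\label{p:recurrence}
For $r\in\cR_n$, the ideal $I_r$ is radical, and
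\begin{equation}\label{e:recurrence}
s_iK_r=K_{r''}+\tau_i(K_{r'}-K_{r''})+\tau_i^2(K_r-K_{r'}).
\end{equation}
\end{proposition}

\begin{proof}
Let $g_u$ be the identity matrix modified to have the block $\left(\begin{smallmatrix}u&1\\1&0\end{smallmatrix}\right)$ in rows and columns $i,i+1$. The cosets $Bg_u$ cover $B\backslash P_i\cong\mathbb P^1$ except for the identity coset, which is $u=\infty$. For an ideal $I\subseteq S$, let $\tilde I\subseteq S[u]$ be generated by the polynomials $f(g_u\cdot A)$ with $f\in I$. Let $I^{(k)}\subseteq S$ consist of the coefficients of $u^k$ in the elements of $\tilde I$ of degree at most $k$ in $u$. These ideals increase with $k$.

Put $J_r=\sqrt{I_r}$, and set $r_0=r''$, $r_1=r'$ and $r_k=r$ for $k\ge2$. We claim that on $\Sym_n^\circ$,
\begin{equation}\label{e:chain}
I_{r_k}\subseteq I_r^{(k)}\subseteq J_r^{(k)}\subseteq J_{r_k}.
\end{equation}
If $a\ne i$, then $g_u$ acts on the first $a$ rows by a matrix that is invertible over $\C[u]$, and similarly for columns. Such operations do not change an ideal of minors. If $a=i$, it replaces row $i$ by $u$ times row $i$ plus row $i+1$. Hence each prescribed minor of $A_{[a][b]}$ lies in $I_r^{(k)}$, where $k$ is the number of the indices $a,b$ that equal $i$. This gives the first inclusion, and the second is clear.

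For the third, let $C(A)=\{Bg\in B\backslash P_i:g\cdot A\in X_r\}$. Let $h=h_ku^k+\dots+h_0\in\tilde J_r$, and view it as a binary form of degree $k$. It vanishes at all pairs $(Bg,A)$ with $Bg\in C(A)$, because these pairs form a bundle over $\mathbb P^1$ in which the part with $u\ne\infty$ is dense. So $h_k(A)=0$ if $A\in X_r$, or if $|C(A)|>k$. This settles the case $k\ge2$.

By Lemma~\ref{l:sets}(1), $C(A)$ is nonempty for every invertible $A\in X_{r''}$, which settles $k=0$. For $k=1$, take $y_0$ as in Lemma~\ref{l:sets}(2). Its $2\times2$ block has two isotropic lines. They give two cosets that move $y_0$ into $O_{y_0s_i}$, and this orbit lies in $X_r$ by Lemma~\ref{l:sets}(1). So $h_1$ vanishes on $O_{y_0}$, and hence on $O_y$. This proves \eqref{e:chain}.

Let $U\subseteq\Sym_n^\circ$ be the open set on which $I_r=J_r$ for all $r\in\cR_n$. It is $B$-stable. It contains the open orbit, on which each $I_r$ is zero or the unit ideal. At a point $A\in U$, all inclusions in \eqref{e:chain} are equalities. Induction on the degree in $u$ then gives $\tilde I_r=\tilde J_r$ over the local ring of $A$, so $g_u\cdot A\in U$ for all $u\in\C$. Thus $U$ is stable under every $P_i$, and $U=\Sym_n^\circ$.

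Extend $r$ to an element of $\cR_{2n}$ by setting $r(a,b)=\min(a,b)$ when $\max(a,b)\ge n$. This replaces each ideal in \eqref{e:chain} by its pullback under $\Sym_{2n}^\circ\to\Sym_n$. That map is smooth and surjective, so the four ideals are equal in $S$. In particular, $I_r$ is radical.

Give $u$ the degree $\tau_i$. The substitution $A\mapsto g_u\cdot A$ is a $\C[u]$-algebra automorphism of $S[u]$ that changes the degrees of elements of $S$ by $s_i$. Filtering $S[u]/\tilde I_r$ by degree in $u$ therefore gives
\[
\frac{s_iK_r}{1-\tau_i}=\sum_{k\ge0}\tau_i^k\,\cK(S/I_r^{(k)})=K_{r''}+\tau_iK_{r'}+\frac{\tau_i^2K_r}{1-\tau_i},
\]
which is \eqref{e:recurrence}.
\end{proof}

We also need two specializations. If $r(k,k)<k$, then $X_r$ misses the open set \eqref{e:schur}. If $r(k,k)=k$, then the conditions on the Schur complement are given by $\bar r(a,b)=r(a+k,b+k)-k$, and $\bar r\in\cR_{n-k}$. Taking $k=1$ and $k=2$, respectively, we find
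\begin{equation}\label{e:base}
K_r|_{t_1=\pm1}=\begin{cases}0&r(1,1)=0,\\K_{\bar r}&r(1,1)=1,\end{cases}
\qquad
K_r^{[2]}=\begin{cases}0&r(2,2)<2,\\K_{\bar r}&r(2,2)=2,\ r(1,1)=1,\\(1-\lambda^2)K_{\bar r}&r(2,2)=2,\ r(1,1)=0.\end{cases}
\end{equation}
Call an index $j$ \newword{open} for $r$ if $r(j,c)=r(j-1,c)$ for all $c<j$.

\begin{lemma}\label{l:degree}
For $r\in\cR_n$ and $2\le j\le n$, $K_r^{[j]}$ is a polynomial in $\lambda$ of degree at most $j$. If $j$ is open for $r$, its degree is at most $j-1$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=2$ follows from \eqref{e:base}, in whose last case $2$ is not open. For $i\ge2$, equations \eqref{e:shift} and \eqref{e:recurrence} give
\begin{equation}\label{e:step}
K_r^{[i+1]}=K_{r''}^{[i]}+\lambda v_{i-1}(K_{r'}-K_{r''})^{[i]}+\lambda^2v_{i-1}^2(K_r-K_{r'})^{[i]}.
\end{equation}
Put $h(c)=r(i,c)-r(i-1,c)$. Applying \eqref{e:four} to $c\le i-1\le i\le d$ shows that $h(c)\le h(d)$ whenever $c<i\le d$. If $r'\ne r$, then $h(i)=0$ by \eqref{e:essential}, so $i$ is open for both $r$ and $r'$. Hence every term of \eqref{e:step} has degree at most $i+1$.

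Now let $i+1$ be open for $r$. Then \eqref{e:essential} fails, so $r'=r$. If $i$ is open for $r$, then $r(i+1,c)=r(i-1,c)$ for $c<i$. So $i$ is also open for $r''$, and \eqref{e:step} has degree at most $i$. If $i$ is not open, then $h(d)=1$ for all $d\ge i$, while $r(i+1,c)=r(i,c)$ for all $c\le i$. So $r''=r$, and $K_r^{[i+1]}=K_r^{[i]}$ again has degree at most $i$.
\end{proof}

\begin{proposition}\label{p:membership}
Let $r\in\cR_n$. Then $K_r\in\cV_n$. For a clan $\delta$ with involution $y$, the value $\ev_\delta(K_r)$ is $1$ if $\delta$ has no minus sign and $r_y\le r$, and it is $0$ otherwise.
\end{proposition}

\begin{proof}
For $n\le1$ we have $K_r=1$. Let $n\ge2$. The generators of $I_r$ do not involve row or column $n$, so $K_r$ does not involve $t_n$. Lemma~\ref{l:degree} with $j=n$ thus bounds its degree in $t_1$ by $n$. By \eqref{e:step}, $E_{i+1}K_r=E_iK_{r''}$. Together with \eqref{e:base}, this shows that each of $E_\pm K_r$ and $E_jK_r$ is zero or the $K$-polynomial of a rank function of smaller size. By induction and Lemma~\ref{l:interpolation}, $K_r\in\cV_n$.

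We compute $\ev_\delta(K_r)$ by induction on $n$, and then on $y(1)$. For $y(1)\le2$, use \eqref{e:base}. If $y(1)=i+1\ge3$, then $\ev_\delta(K_r)=\ev_{s_i\delta}(K_{r''})$. Since $X_{r''}$ is $P_i$-stable, $r_{s_iys_i}\le r''$ if and only if $r_y\le r''$. By Lemma~\ref{l:sets}(1), this holds if and only if $r_y\le r$.
\end{proof}

\subsection{The formula for all involutions}
For $D\in\bpd_n$, expand $\epsilon_D\star\ba_D$ as a combination of clans. Let $\mu_z(D)$ be the sum of the coefficients of those clans that have no minus sign and whose involution is at least $z$ in Bruhat order.

\begin{theorem}\label{t:all}
For every involution $z\in S_n$,
\[
\GO_z=(-\beta)^{-\hl(z)}\sum_{D\in\bpd_n}\mu_z(D)\,\wt(D).
\]
The integer $\mu_z(D)$ depends only on $z$ and $\gamma(D)$. It equals $(-1)^{\hl(z)}$ if $\gamma(D)=z$, and otherwise it vanishes unless $\hl(\gamma(D))>\hl(z)$.
\end{theorem}

\begin{proof}
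By Proposition~\ref{p:recurrence}, $\cK(\C[X_z])=K_{r_z}$. The first two claims now follow from Corollary~\ref{c:expand} and Proposition~\ref{p:membership}.

By the proof of Corollary~\ref{c:expand}, we may compute $\mu_z(D)$ from any expression $\gamma(D)=\epsilon\circ\ba$. Undoing descents one at a time gives an expression in which $\ba$ has length $k=\hl(\gamma(D))$. The only term of $\delta\star s_i$ that can be longer than $\delta$ is $-\delta\circ s_i$. So $\epsilon\star\ba$ equals $(-1)^k\gamma(D)$ plus a combination of shorter clans, which proves the last claim.
\end{proof}

Negative terms are unavoidable. In particular, the nonnegativity of $\GO_z$ mentioned in \cite[\S1.2]{MW} needs a hypothesis such as normality.

\begin{proposition}\label{p:negative}
For $z=(1,3)(2,5)(4,6)$, the polynomial $\GO_z$ has a negative coefficient.
\end{proposition}

\begin{proof}
Here $\hl(z)=5$. The variety $X_z$ is pulled back from the subvariety $X\subseteq\Sym_4$ on which $A_{[2][2]}$, $A_{[4][2]}$ and $A$ have ranks at most $0$, $1$ and $2$. By a dimension count, the matrices $uw^{\mathsf T}+wu^{\mathsf T}$ with $w_1=w_2=0$ are dense in $X$. So $\C[X]$ is a subring of the Segre ring $N=\C[u_aw_b:a\le4,\ b=3,4]$, whose Hilbert series in the standard grading is $(1+3q)/(1-q)^5$.

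Let $\omega=u_3w_4-u_4w_3$. Then $\omega^2=A_{43}^2-A_{33}A_{44}$, so $N=\C[X]+\C[X]\omega$. For $a\le2$ we have
\[
\omega A_{3a}=A_{33}A_{4a}-A_{43}A_{3a},\qquad \omega A_{4a}=A_{43}A_{4a}-A_{44}A_{3a}.
\]
Hence $N/\C[X]$ is generated by $\omega$ over $\C[A_{33},A_{43},A_{44}]$. It is free: after setting $u_1=u_2=0$, the matrix entries are symmetric in $u$ and $w$, while $\omega$ is antisymmetric. Setting all $x_i=x$ and $q=(1+\beta x)^2$, we obtain
\[
\GO_z(x,\dots,x)=(x\oplus x)^5\bigl(1+3q-q(1-q)^2\bigr).
\]
The leading term of this polynomial is $-\beta^{11}x^{16}$.
\end{proof}

\section{The third symmetric subgroup}\label{s:pq}

Let $n=p+q$. The closures $Y_\gamma$ of the $\GL_p\times\GL_q$-orbits on $B\backslash\GL_n$ are indexed by the clans with $p-q$ more plus signs than minus signs. Give the $(a,b)$ entry of a matrix the degree $t_aw_b$. A torus-equivariant $K$-class on $B\backslash\GL_n$ is then represented by a Laurent polynomial in $t$ and $w$. The class is determined by its values at the fixed points, which are obtained by setting $t_a=w_{\sigma(a)}^{-1}$ for $\sigma\in S_n$. The varieties $Y_\gamma$ have rational singularities and satisfy $\pi_i[Y_\gamma]=[P_iY_\gamma]$, where we identify $Y_\gamma$ with its preimage in $\GL_n$ \cite{Bri,WYpq}.

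For a clan $\gamma$ with involution $z$, define
\[
\gamma e_i^*=\begin{cases}
0&\text{if positions $i,i+1$ hold equal signs},\\
\gamma^{\p\m}+\gamma^{\m\p}&\text{if they form an arc},\\
s_i\gamma&\text{if they do not form an arc and }z(i)>z(i+1),\\
\gamma&\text{otherwise}.
\end{cases}
\]
An ordinary $n\times n$ BPD $D$ has a word $\ba_D$, read as in Section~\ref{s:bpd} starting from the cut along the top and right sides. Let $e^*_D$ be the corresponding product of the operators $e_i^*$. Define $\wt(D)$ by using $T=t_cw_k$ in row $k$ and column $c$.

For a $p\times q$ partial permutation $u$, let $\gamma_u$ be the clan with arcs $(a,n+1-u(a))$, with $+$ in the other positions up to $p$, and with $-$ in the rest. Let $\mathrm{BPD}(u)$ be the set of BPDs, not necessarily reduced, of the shortest permutation extending $u$. Their weighted tiles lie in the $p\times q$ rectangle, and we use $T=w_{n+1-b}/w_a$ in the cell $(a,b)$.

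\begin{theorem}\label{t:pq}
Let $m_\gamma(u,D)\in\mathbb N$ be the coefficient of $\gamma$ in $\gamma_ue^*_D$. Then
\[
(-1)^{\operatorname{codim}Y_\gamma}[Y_\gamma]=\sum_u\ \sum_{C\in\mathrm{BPD}(u)}\ \sum_Dm_\gamma(u,D)\,\wt(C)\,\wt(D),
\]
where $D$ runs over all $n\times n$ bumpless pipe dreams.
\end{theorem}

\begin{proof}
Put $\Upsilon=\sum_\gamma(-1)^{\operatorname{codim}Y_\gamma}[Y_\gamma]\cdot\gamma$. By the description of the weak order on clans \cite{WYpq}, $\gamma e_i^*=\gamma$ if $P_iY_\gamma\ne Y_\gamma$. Otherwise $\gamma e_i^*$ is the sum of all $\delta\ne\gamma$ with $P_iY_\delta=Y_\gamma$. Hence $(1-\pi_i)\Upsilon=\Upsilon e_i^*$. Up to the signs $(-1)^{\operatorname{codim}}$, the operator $1-e_i^*$ is the transpose of $Y\mapsto P_iY$. So the $1-e_i^*$ satisfy the $0$-Hecke relations, and therefore so do the $e_i^*$.

Near the identity flag, the orbits are products of an affine space with their intersections with the slice $\left\{\left(\begin{smallmatrix}I&M\\0&I\end{smallmatrix}\right)\right\}$. After we reverse the columns of $M$, the variety $Y_{\gamma_u}$ meets this slice in the matrix Schubert variety of $u$, and the other $Y_\gamma$ miss it. The $K$-polynomial of a matrix Schubert variety is a double Grothendieck polynomial \cite{KM}. By \cite{Wei}, it equals $(-1)^{\operatorname{codim}}\sum_{C\in\mathrm{BPD}(u)}\wt(C)$. So the value of $\Upsilon$ at the identity flag is $V=\sum_u\sum_{C\in\mathrm{BPD}(u)}\wt(C)\,\gamma_u$.

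Let $Z=\sum_D\wt(D)\,Ve_D^*$. Moving $R$ from the bottom of the square to the top with Lemma~\ref{l:ybe} gives $s_iZ=Z(1+(\tau_i-1)e_i^*)$, which is the relation satisfied by $\Upsilon$. When $t_c=w_c^{-1}$ for all $c$, blanks on the main diagonal have weight zero. Working from the northwest corner, we see that only the BPD of the identity permutation contributes, so $Z=V$ there. The exchange relation now shows that $Z=\Upsilon$ at every fixed point.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{The symplectic model}
The diagrams of \cite{HW} fit into Section~\ref{s:bpd} if one takes $\kappa=\ket{00}+[11]\ket{11}$ and lets $e_i$ annihilate the matchings that contain the arc $(i,i+1)$. The nonzero components of $W$ are then
\[
W_{0000}=ab-1,\quad W_{0011}=W_{0101}=W_{1010}=[11],\quad W_{1100}=ab[11],\quad W_{1111}=[1212],
\]
and these satisfy the reflection equation. Thus the formulas for all three symmetric subgroups use the same square tiles, with different boundaries and different $0$-Hecke modules.

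\subsection{Cancellation and transition}
Proposition~\ref{p:negative} rules out a positive formula for all $\GO_z$. However, our rule for $\mu_z(D)$ also involves cancellation of its own, which we have not removed.

\begin{problem}
Find a cancellation-free description of $\mu_z(D)$ in terms of $z$ and $\gamma(D)$.
\end{problem}

Our proofs are not bijective, so they do not supply analogues of the inflation and droop moves of \cite{HW}.

\begin{problem}
Find transition equations for the polynomials $F_\gamma$, and moves on $\bpd(\gamma)$ that realize them.
\end{problem}

\end{document}
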